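\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SP}{\mathbb{S}^2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the local bifurcation theorem for the three-dimensional Onsager model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vollmer's theorem on bifurcation from the isotropic state for the Onsager functional with kernel $|p\times q|$. The theorem lists the bifurcation temperatures, states that the first bifurcation is transcritical and uniaxial, and decides when the isotropic state is a local minimiser. The main difficulty is that the first eigenvalue has multiplicity five. We deal with it by differentiating the equation along three rotations. If small solutions without an axis of symmetry existed, the three resulting linear equations would force a non-zero traceless symmetric matrix to have three equal eigenvalues. No Lyapunov--Schmidt reduction, invariant theory, normal form or computer algebra is needed.

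\medskip
\noindent\textbf{Keywords} Isotropic-nematic phase transition $\cdot$ Onsager kernel $\cdot$ Transcritical bifurcation $\cdot$ Axial symmetry
\end{abstract}

\section{Introduction}

In Onsager's theory of nematic order \cite{Onsager}, a homogeneous system of thin rods is described by a probability density $\rho$ on the sphere $\SP$ of orientations. At temperature $\tau>0$, with $\lambda:=k_B\tau$, its free energy is
\begin{equation}\label{eq:F}
\F(\rho):=\lambda\int_{\SP}\rho\ln\rho\;dp+\frac12\int_{\SP}\int_{\SP}|p\times q|\,\rho(p)\rho(q)\;dq\,dp .
\end{equation}
The \emph{critical points} of $\F$ are the probability densities that solve the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
\lambda\ln\rho(p)+\int_{\SP}|p\times q|\,\rho(q)\;dq=\text{const}.
\end{equation}
The isotropic state $\rho_0=\frac1{4\pi}$, also called the trivial solution, is always one of them. We call $\tau>0$ a \emph{bifurcation temperature} if $(\rho_0,\tau)$ is a limit in $L^1(\SP)\times\R$ of non-trivial solutions, each paired with its temperature. A function on $\SP$ is \emph{uniaxial} if it depends only on $p\cdot e$ for some $e\in\SP$.

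If $|p\times q|$ is replaced by the Maier--Saupe kernel $\frac13-(p\cdot q)^2$, the problem becomes finite-dimensional and all critical points are uniaxial. This was shown by Fatkullin and Slastikov \cite{FS} and by Liu, Zhang and Zhang \cite{LZZ}, and Ball \cite{Ball} later found a very short proof. Ball also showed that \eqref{eq:F} itself has critical points without an axis of symmetry at low temperatures.

For the functional \eqref{eq:F}, uniaxial solutions were studied by Kayser and Ravech\'e \cite{KR}. Bifurcating branches in all dimensions were obtained by Niksirat \cite{Niksirat} and by Shalova and Schlichting \cite{SS}. Constructing a branch does not exclude further solutions nearby. The description of \emph{all} solutions near the first bifurcation point is due to Vollmer \cite[Theorem 1 and Section 6]{Vollmer}. It was preceded by a thesis of Wachsmuth which, according to \cite{Vollmer}, proves uniaxiality to leading order. We prove Vollmer's theorem in the following form, in which $P_l$ is the Legendre polynomial of degree $l$.

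\begin{thm}[Bifurcations from the isotropic state]\label{thm:main}
For $s=2,4,6,\dots$ let
\[
\lambda_s:=\frac{\Gamma(\frac s2+\frac12)\,\Gamma(\frac s2-\frac12)}{8\,\Gamma(\frac s2+1)\,\Gamma(\frac s2+2)},\qquad \tau_s:=\frac{\lambda_s}{k_B},\qquad\text{and put}\quad \tau_\star:=\tau_2=\frac{\pi}{32k_B}.
\]
\begin{enumerate}
\item[\textup{(a)}] The bifurcation temperatures are exactly the numbers $\tau_s$.
\item[\textup{(b)}] The bifurcation at $\tau_\star$ is transcritical and uniaxial. More precisely, there is a smooth curve $(\rho_t,\tau(t))$, $|t|<\delta$, of uniaxial critical points with
\[
4\pi\rho_t(p)=1+tP_2(p_3)+O(t^2),\qquad \tau(t)=\tau_\star\Big(1+\frac t7+O(t^2)\Big).
\]
In a neighbourhood of $(\rho_0,\tau_\star)$ in $L^1(\SP)\times\R$, every non-trivial critical point is a rotation of a point of this curve.
\item[\textup{(c)}] For $\tau>\tau_\star$ the state $\rho_0$ is a strict local minimiser of $\F$ in $L^1$. For $\tau\le\tau_\star$ it is not a local minimiser, not even in a $C^r$ norm.
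\end{enumerate}
\end{thm}

The proof in \cite{Vollmer} computes a five-dimensional Lyapunov--Schmidt reduction to fourth order by computer, passes to two dimensions by invariant theory, and then solves an $S_3$-equivariant recognition problem. Reduction to the five-dimensional kernel is also the usual route in other problems with this symmetry. It underlies the singularity theory of Golubitsky and Schaeffer \cite{GS}, and recent examples are \cite{CN,dPMZ}. We avoid the reduction by proving uniaxiality directly from the equation, in Theorem \ref{thm:uniaxial}. Among functions with a fixed axis the eigenvalues are simple, and the implicit function theorem does the rest.

\begin{rem}
The ingredients of the proof are related to earlier work as follows.
\begin{itemize}
\item The eigenvalues are known. They are computed from one-dimensional integrals, as here, in \cite{Ball,Niksirat,SS}.
\item Section \ref{sec:branches} is the argument of Crandall and Rabinowitz \cite{CR}, written out for our equation. For the existence of these branches see also \cite{SS}. Section \ref{sec:min} uses the standard duality between entropy and the exponential.
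\item The closest precedent for Section \ref{sec:uniaxial} is Ball's proof for the Maier--Saupe kernel \cite[Section 3.1]{Ball}. He also differentiates along rotations and compares the moments $\int p_j^2p_k^2\rho\,dp$. His argument uses that $\ln\rho$ is exactly a quadratic form, which fails for \eqref{eq:F}. The step added here is to divide each rotational derivative by its own norm and to identify the limit by compactness. This detects a deviation from axial symmetry however small it is compared with the solution.
\end{itemize}
\end{rem}

Section \ref{sec:points} finds the possible bifurcation points, and Section \ref{sec:branches} constructs a branch at each of them, which gives (a). Section \ref{sec:uniaxial} completes the proof of (b), and Section \ref{sec:min} proves (c). The classical facts on spherical harmonics that we use are stated in Appendix \ref{app}.

\section{The possible bifurcation points of the Onsager functional}\label{sec:points}

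In this section we simplify the Euler--Lagrange equation, compute the spectrum of its linear part, and prove the compactness lemma on which the next two sections rest.

We write $\av f:=\frac1{4\pi}\int_{\SP}f\,dp$ for the mean, $\|f\|$ for the maximum norm and $\Hs_l$ for the space of real spherical harmonics of degree $l$. Limits of functions are uniform unless stated otherwise. For a cyclic permutation $(i,j,k)$ of $(1,2,3)$, let
\[
D_i:=p_j\partial_k-p_k\partial_j
\]
be the derivative along rotations about the $i$th axis. The mean of $|p\times q|$ over $q$ is $\frac\pi4$, and we define
\[
Af(p):=\frac1{4\pi}\int_{\SP}\Big(\frac\pi4-|p\times q|\Big)f(q)\;dq .
\]
This operator is symmetric and satisfies $A1=0$, $\av{Af}=0$ and $\|Af\|\le\av{|f|}$. It commutes with rotations, and hence with each $D_i$ on $C^1$. Its kernel is $1$-Lipschitz in $p$ and smooth for $p\ne\pm q$, so by dominated convergence $A$ maps $C^0$ boundedly into $C^1$. In particular, $A$ is compact on $C^0$.

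Equation \eqref{eq:EL} says that $\ln\rho$ differs from $u:=4\pi A\rho/\lambda$ by a constant. Hence the formulae
\begin{equation}\label{eq:change}
\rho=\frac{e^u}{4\pi\av{e^u}},\qquad \lambda=\frac{\kappa}{\av{e^u}}
\end{equation}
give a bijection between critical points $(\rho,\lambda)$ and solutions $(u,\kappa)\in C^0\times(0,\infty)$ of
\begin{equation}\label{eq:main}
\kappa u=Ae^u .
\end{equation}
Every solution $u$ is of class $C^1$ and has mean zero, and its rotations are again solutions. The state $\rho_0$ corresponds to $u=0$. By \eqref{eq:change} and the bound $\|u\|\le\|\rho-\rho_0\|_{L^1}/\lambda$, critical points converge to $(\rho_0,\bar\lambda)$ in $L^1\times(0,\infty)$ if and only if the corresponding pairs $(u,\kappa)$ converge to $(0,\bar\lambda)$.

\begin{prop}\label{prop:eig}
On $\Hs_l$ the operator $A$ is multiplication by $\lambda_l$ if $l\ge2$ is even, and it is zero otherwise. Moreover, $\lambda_2>\lambda_4>\dots>0$.
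\end{prop}

\begin{proof}
Let $l\ge1$. By the Funk--Hecke formula \eqref{eq:FH}, $A$ acts on $\Hs_l$ as the number
\[
-\frac12\int_{-1}^1\sqrt{1-x^2}\,P_l(x)\;dx=\frac14\int_0^\pi(\cos2\theta-1)P_l(\cos\theta)\;d\theta .
\]
This vanishes for odd $l$ by parity. For $l=2n$ insert the cosine expansion \eqref{eq:cos}, with $a_j=\Gamma(j+\frac12)/(\sqrt\pi\,j!)$. Only the terms $j=n$ and $j=n\pm1$ contribute, and we obtain
\[
\frac\pi4\big(a_{n-1}a_{n+1}-a_n^2\big)=\frac{\pi\,a_{n-1}a_{n+1}}{4n(2n+1)}=\frac{\Gamma(n-\frac12)\Gamma(n+\frac12)}{8\,n!\,(n+1)!}=\lambda_{2n}.
\]
Finally, $\lambda_{2n+2}/\lambda_{2n}=(n^2-\frac14)/((n+1)(n+2))\in(0,1)$.
\end{proof}

A solution $u$ of \eqref{eq:main} and its rotational derivatives satisfy linear equations of the same form,
\begin{equation}\label{eq:lin}
\kappa w=A(mw).
\end{equation}
Indeed, since $A1=0$, we may take $w=u$ and $m=g(u)$, where $g$ is the entire function $g(x):=(e^x-1)/x$. Applying $D_i$ to \eqref{eq:main}, we may also take $w=D_iu$ and $m=e^u$. Multiplying \eqref{eq:lin} by $y\in\Hs_2$ and using the symmetry of $A$ gives $\kappa\av{yw}=\lambda_2\av{ymw}$, that is
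\begin{equation}\label{eq:test}
\Big(\frac{\kappa}{\lambda_2}-1\Big)\av{yw}=\av{y\,(m-1)\,w}\qquad\text{for all }y\in\Hs_2 .
\end{equation}

\begin{lem}\label{lem:compact}
Let $w_n\ne0$ and $m_n$ be continuous functions with $\kappa_nw_n=A(m_nw_n)$, where $m_n\to1$ and $\kappa_n\to\kappa>0$. Then $\kappa=\lambda_s$ for some even $s\ge2$, and a subsequence of $w_n/\|w_n\|$ converges to a non-zero element of $\Hs_s$.
\end{lem}

\begin{proof}
The functions $v_n:=w_n/\|w_n\|$ satisfy $v_n=\kappa_n^{-1}A(m_nv_n)$. Since $A$ is compact, a subsequence converges to some $v$ with $\|v\|=1$ and $Av=\kappa v$. Expand $v$ in spherical harmonics and apply Proposition \ref{prop:eig}.
\end{proof}

Taking $w_n=u_n$ and $m_n=g(u_n)$ for non-zero solutions $u_n\to0$ shows that every bifurcation temperature is one of the $\tau_s$.

\section{The axially symmetric branches and the transcritical bifurcation}\label{sec:branches}

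We next solve \eqref{eq:main} in the space $X\subset C^0(\SP)$ of functions of $p_3$. This space is invariant under $A$, and in it each eigenvalue $\lambda_s$ is simple.

\begin{prop}\label{prop:branch}
Let $s\ge2$ be even and $Y:=P_s(p_3)$. There is a smooth curve $(u(t),\kappa(t))$, $|t|<\delta$, of solutions of \eqref{eq:main} in $X\times\R$ with $u(t)=tY+O(t^2)$ and $\kappa(0)=\lambda_s$. It contains all solutions near $(0,\lambda_s)$ with $u\in X\setminus\{0\}$. If $s=2$, then $\kappa'(0)=\lambda_2/7$.
\end{prop}

\begin{proof}
Let $Z:=\{z\in X:\av{Yz}=0\}$. For $u=t(Y+z)$ with $t\neq0$ and $z\in Z$, equation \eqref{eq:main} reads
\[
G(z,\kappa,t):=\kappa(Y+z)-A\big[g(tY+tz)\,(Y+z)\big]=0 .
\]
The map $G:Z\times\R^2\to X$ is smooth, because $g$ is entire and $X$ is a Banach algebra. It vanishes at $(0,\lambda_s,0)$, where its derivative in $(z,\kappa)$ is
\[
(\dot z,\dot\kappa)\mapsto(\lambda_s-A)\dot z+\dot\kappa Y .
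\]
The compact operator $A$ preserves $Z$ and does not have the eigenvalue $\lambda_s$ there. By the Fredholm alternative, the derivative is an isomorphism onto $X=Z\oplus\R Y$. By the implicit function theorem, the zeros of $G$ near $(0,\lambda_s,0)$ form a smooth curve $(z(t),\kappa(t),t)$. We put $u(t):=t(Y+z(t))$.

Suppose that $(u_n,\kappa_n)\to(0,\lambda_s)$ are solutions off this curve with $u_n\in X\setminus\{0\}$. By Lemma \ref{lem:compact}, a subsequence of $u_n/\|u_n\|$ converges to a non-zero multiple of $Y$. Along it we eventually have $u_n=t_n(Y+z_n)$ with $0\ne t_n\to0$ and $z_n\to0$ in $Z$. Thus $(z_n,\kappa_n,t_n)$ are zeros of $G$ tending to $(0,\lambda_s,0)$, which is a contradiction.

For $s=2$, identity \eqref{eq:test} with $y=Y$, $w=u(t)$ and $m=g(u(t))$ gives
\[
\Big(\frac{\kappa(t)}{\lambda_2}-1\Big)\,t\av{Y^2}=\frac{t^2}2\av{Y^3}+O(t^3).
\]
Since $\av{Y^2}=\frac15$ and $\av{Y^3}=\frac2{35}$, we obtain $\kappa'(0)=\lambda_2/7$.
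\end{proof}

This proves Theorem \ref{thm:main}(a). Since $\av{e^{u(t)}}=1+O(t^2)$, the case $s=2$ and \eqref{eq:change} also give the curve and the expansions in Theorem \ref{thm:main}(b).

\begin{rem}
The choice of topology does not matter. The $D_i$ span the tangent planes of $\SP$ and commute with $A$, so $A$ maps $C^r$ boundedly into $C^{r+1}$ for every $r$. By induction, $u(t)=Ae^{u(t)}/\kappa(t)$ is a smooth curve in every $C^r$. As $C^2\subset H^2\subset C^0$, parts (a) and (b) also hold in the setting of \cite{Vollmer}, where the unknown is $-u\in H^2(\SP)$.
\end{rem}

\section{Uniaxiality of all solutions near the first bifurcation point}\label{sec:uniaxial}

We now drop the symmetry assumption. Recall that $\Hs_2$ consists of the traceless quadratic forms. The orthogonal projection $\Pi$ onto $\Hs_2$ commutes with rotations and hence with the $D_i$. For a diagonal form $Q=c_1p_1^2+c_2p_2^2+c_3p_3^2$ with $c_1+c_2+c_3=0$ and for cyclic $(i,j,k)$, differentiation and the moments \eqref{eq:moments} give
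\begin{equation}\label{eq:Q}
D_iQ=2(c_k-c_j)\,p_jp_k,\qquad \frac{\av{p_j^2p_k^2\,Q}}{\av{p_j^2p_k^2}}=\frac{c_i+3c_j+3c_k}{7}=-\frac27\,c_i .
\end{equation}

\begin{thm}\label{thm:uniaxial}
Every solution $(u,\kappa)$ of \eqref{eq:main} sufficiently close to $(0,\lambda_2)$ is uniaxial.
\end{thm}

\begin{proof}
Suppose that $(u_n,\kappa_n)\to(0,\lambda_2)$ are solutions that are not uniaxial. Rotate each $u_n$ so that the quadratic form $\Pi u_n$ is diagonal. By Lemma \ref{lem:compact}, after passing to a subsequence,
\[
\frac{u_n}{\|u_n\|}\to Q\in\Hs_2\setminus\{0\},\qquad\text{and hence}\qquad \frac{e^{u_n}-1}{\|u_n\|}\to Q .
\]
The form $Q=\lim\Pi u_n/\|u_n\|$ is diagonal, say with coefficients $c_1,c_2,c_3$.

Since $u_n$ has no axis of symmetry, none of $D_1u_n$, $D_2u_n$, $D_3u_n$ vanishes identically. Each of them solves \eqref{eq:lin} with $m=e^{u_n}$. By Lemma \ref{lem:compact} again, along a further subsequence,
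\[
\frac{D_iu_n}{\|D_iu_n\|}\to y_i\in\Hs_2\setminus\{0\}\qquad\text{for }i=1,2,3 .
\]
By \eqref{eq:Q}, $\Pi D_iu_n=D_i\Pi u_n$ is a multiple of $p_jp_k$. Therefore so is $y_i=\Pi y_i$.

Now use \eqref{eq:test} with $y=y_i$, $w=D_iu_n$ and $m=e^{u_n}$, and divide by $\|u_n\|\,\|D_iu_n\|$. Letting $n\to\infty$ and using \eqref{eq:Q}, we find
\[
\lim_{n\to\infty}\frac{\kappa_n/\lambda_2-1}{\|u_n\|}=\frac{\av{y_i^2\,Q}}{\av{y_i^2}}=-\frac27\,c_i\qquad\text{for }i=1,2,3 .
\]
The left-hand side does not depend on $i$. Thus $c_1=c_2=c_3$, and since their sum is zero, $Q=0$. This is a contradiction.
\end{proof}

A non-trivial solution near $(0,\lambda_2)$ can therefore be rotated into $X$. The rotation does not change its norm, so it then lies on the curve of Proposition \ref{prop:branch}. This completes the proof of Theorem \ref{thm:main}(b).

\section{Local minimality of the trivial solution}\label{sec:min}

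It remains to prove Theorem \ref{thm:main}(c), which is contained in the following statement.

\begin{prop}
If $\lambda>\lambda_2$, then $\F(\rho)>\F(\rho_0)$ for every probability density with $0<\|\rho-\rho_0\|_{L^1}<\lambda\ln(\lambda/\lambda_2)$. If $0<\lambda\le\lambda_2$, then $\F\big(\rho_0(1+tP_2(p_3))\big)<\F(\rho_0)$ for all small $t>0$.
\end{prop}

\begin{proof}
Writing $4\pi\rho=1+f$, so that $\av f=0$, we have
\begin{equation}\label{eq:diff}
\F(\rho)-\F(\rho_0)=\lambda\av{(1+f)\ln(1+f)}-\tfrac12\av{fAf}.
\end{equation}
For $f=tP_2(p_3)$ this equals $\frac{\lambda-\lambda_2}{10}t^2-\frac{\lambda}{105}t^3+O(t^4)$, which proves the second claim.

For the first claim put $h:=Af/\lambda$, so that $\av h=0$ and $\|h\|<\ln(\lambda/\lambda_2)$. If $h=0$, then \eqref{eq:diff} is positive by the strict form of Jensen's inequality. Assume that $h\ne0$. Young's inequality $x\ln x\ge x+xh-e^h$ with $x=1+f$ gives
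\[
\av{(1+f)\ln(1+f)}\ge\av{fh}-\av{e^h-1-h}\ge\av{fh}-\tfrac12e^{\|h\|}\av{h^2}.
\]
By Proposition \ref{prop:eig}, $\av{(Af)^2}\le\lambda_2\av{fAf}$ for $f\in L^2$, and by continuity this holds for $f\in L^1$. Equivalently, $\av{fh}\ge(\lambda/\lambda_2)\av{h^2}$. Hence
\[
\F(\rho)-\F(\rho_0)\ge\frac\lambda2\Big(\av{fh}-e^{\|h\|}\av{h^2}\Big)\ge\frac\lambda2\Big(\frac{\lambda}{\lambda_2}-e^{\|h\|}\Big)\av{h^2}>0 .\qedhere
\]
\end{proof}

\section{Conclusion}

The linear equation \eqref{eq:lin} and Lemma \ref{lem:compact} account for the whole local bifurcation picture. Applied to the solution, they locate the bifurcation points and give the uniqueness and the slope of the first symmetric branch. Applied to its rotational derivatives, they show that no other solutions bifurcate at $\tau_\star$. This last step uses only that $A$ is symmetric, commutes with rotations, maps $C^0$ boundedly into $C^1$, and has $\Hs_2$ as the full eigenspace of a positive eigenvalue. It therefore applies to every kernel with these properties. The argument is local, and the separate global results of \cite[Section 7]{Vollmer} have not been treated here.

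\appendix
\section{Classical facts about spherical harmonics and Legendre polynomials}\label{app}

The space $\Hs_l$ consists of the restrictions to $\SP$ of the harmonic homogeneous polynomials of degree $l$. These spaces are invariant under rotations, and $L^2(\SP)$ is their orthogonal sum. The elements of $\Hs_l$ that depend only on $p_3$ are the multiples of $P_l(p_3)$, where in particular $P_2(x)=\frac12(3x^2-1)$; see \cite[Chapter 2]{AH}.

The Funk--Hecke formula \cite[Theorem 2.22]{AH} states that, for continuous $k:[-1,1]\to\R$ and $Y\in\Hs_l$,
\begin{equation}\label{eq:FH}
\int_{\SP}k(p\cdot q)Y(q)\;dq=2\pi\,Y(p)\int_{-1}^1k(x)P_l(x)\;dx .
\end{equation}
The Legendre polynomials have the cosine expansion \cite[Section 4.9]{Szego}
\begin{equation}\label{eq:cos}
P_l(\cos\theta)=\sum_{j=0}^la_ja_{l-j}\cos\big((l-2j)\theta\big),\qquad a_j=\frac{\Gamma(j+\frac12)}{\sqrt\pi\,j!}.
\end{equation}
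It follows by multiplying out the generating function $(1-re^{i\theta})^{-1/2}(1-re^{-i\theta})^{-1/2}$. Finally, for distinct $i,j,k$,
\begin{equation}\label{eq:moments}
\av{p_j^2p_k^2}=\frac{7}{105},\qquad \av{p_j^4p_k^2}=\frac3{105},\qquad \av{p_i^2p_j^2p_k^2}=\frac1{105}.
\end{equation}

\end{document}
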